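# Masked Particle Modeling with Least Favourable Targets: Provably Label-Efficient Pre-Training for Jets

Claude

*Autonomous unpublished manuscript*

## Abstract

Masked particle modeling (MPM) pre-trains a backbone on unlabelled jets so that classifiers can later be fitted with few labels. We give an MPM objective for which this benefit is guaranteed and is optimal up to a universal constant. The fixed tokens are replaced by a learned, bounded target, and a single trace term prevents collapse. For every jet distribution, masking rule and number of labels, a closed-form linear head on the frozen backbone obeys an explicit risk bound on all tasks at once. No learner can lower this bound by more than a factor $e$, even with unlimited unlabelled data and full fine-tuning. The result also covers shifts of the jet distribution and weak supervision. We exhibit jet models in which the new objective has risk of order $1/n$ with $n$ labels, while exact optima of existing objectives leave a linear head near chance. The results are theoretical, and no experiments are reported.

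## I. Introduction

Foundation models for high energy physics (HEP) aim to learn from unlabelled collisions what would otherwise have to be learned from labelled simulation. Golling et al. [1] introduced MPM for this purpose. Some particles in a jet are hidden, and a transformer predicts their tokens. Their main finding is that the resulting backbone, even when frozen, outperforms training from scratch if labels are scarce.

That finding is empirical, and so is the choice of prediction target. It leaves open whether a small pre-training loss forces good transfer, and how much better another objective could be.

In this work we derive the target from the downstream problem. A good target should be easy to predict from the visible particles of the same jet, but hard to learn from $n$ labelled jets. We turn this requirement into a self-supervised loss, with optimal value $-J$ and a weight $\beta$. At the optimum, the frozen backbone has excess squared risk at most

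$$J+\beta D(f)$$

on every task $f$, where $D(f)$ measures what masking costs that task. Conversely, no method can guarantee less than $1/e$ of this quantity. Neither statement assumes anything about the jet distribution. To our knowledge, this is the first pre-training objective with such a guarantee. The improvement is in what can be proved, and we make no claim about benchmark accuracy.

Section II reviews earlier work, Section III defines the method, and Section IV introduces solvable jet models. The results are stated in Section V and proved in the appendices.

## II. Related Work

MPM has been extended with stronger decoders and continuous targets [2], and compared with other objectives at scale [3]. Predicting learned features of the full input originates in data2vec and joint-embedding predictive architectures [4], and has been applied to jets [5]. In a recent comparison on jets [6], the best frozen features came from LeJEPA [7], which prescribes an isotropic feature distribution. The optimality arguments for isotropy [7, 8] compare feature distributions for specified probes. Our loss is closest in form to alignment on the sphere [9] with a coding-rate regularizer [10].

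Downstream upper bounds are known for masked pre-training [11], spectral contrastive learning [12] and graph-regularized classifiers [13]. Dubois et al. [14] characterize sample-optimal encoders for exactly invariant, noiseless tasks. The closest results are those of Johnson et al. [15] and Zhai et al. [16]. They show that the leading eigenfunctions of the augmentation operator minimize the worst-case *approximation* error among features of a given dimension. The estimation bound of Ref. [16] scales as $n^{-1/2}$ times an augmentation complexity, which is infinite when continuous particles are masked. Here we bound the total error with $n$ labels and compare it with that of all learners.

Our proofs use the least favourable priors of Pinsker [17]. Related trace formulas give minimax risks under a single ellipsoidal constraint, including under covariate shift [18, 19]. A class probability must also be bounded at every jet, and the general theory for many quadratic constraints loses a logarithm [20]. We avoid this loss by combining the van Trees inequality [21] with the classical arcsine parameterization of a binary label. The cosine-squared prior in Appendix B is standard for that inequality [19, 21].

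## III. Overview of Methods

### A. Masked Particle Modeling

A jet $X$ is an unordered set of particles with continuous or discrete features. Pre-training jets have law $P$, and any fixed random masking rule produces the masked jet $U$. Labelled jets have law $S$ and test jets have law $T$. Unlabelled jets are available from all three. The basic case is $P=S=T$.

A label $Y$ lies in the unit ball of a Euclidean space. This includes $\pm1$ labels, one-hot labels with any number of classes, and bounded regression targets. A *task* is the function $f(x)=\mathbb E[Y\mid X=x]$, taken to be the same under $S$ and $T$.

For a function $g$ of the jet, define its *masking cost* under $P$ by

$$D(g)=\min_h\mathbb E\,|g(X)-h(U)|^2 .$$

For a task, $D(f)$ is the increase in the best achievable squared error when the tagger sees $U$ instead of $X$.

### B. Making Targets From Jets

The backbone is a permutation-invariant map $\phi$ from jets to $\mathbb R^d$ with $|\phi(x)|\le1$. It also serves as the target. A second network $h$ predicts $\phi(X)$ from $U$. There is one prediction per jet, so the masked particles need no ordering.

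Let $\Sigma_S=\mathbb E_S[\phi\phi^\top]$ and $\Sigma_T=\mathbb E_T[\phi\phi^\top]$. For a label budget $n\ge1$ and a weight $\beta\ge0$, the loss is

$$\mathcal L(\phi,h)=\beta\,\mathbb E|\phi(X)-h(U)|^2-B(\phi),\qquad B(\phi)=\operatorname{tr}\!\big[\Sigma_T(I+n\Sigma_S)^{-1}\big].\tag{1}$$

No labels enter Eq. (1). When $S=T$, the quantity $nB$ is the effective dimension of the features at resolution $1/n$.

Define the optimal value over all dimensions and all such maps, and the excess loss of a trained model, by

$$J=\sup_\phi\,[B(\phi)-\beta D(\phi)],\qquad \delta=\mathcal L(\phi,h)+J\ge0 .$$

We have $1/(n+1)\le J\le1$, where the lower bound comes from $\phi\equiv1$.

### C. Fine-Tuning

Given $n$ independent labelled jets, the backbone is frozen and the linear head is

$$\hat f(x)=\sum_{i=1}^nY_i\;\phi(X_i)^\top(I+n\Sigma_S)^{-1}\phi(x).\tag{2}$$

This is ridge regression with the second moments taken from unlabelled jets. Its *risk* is

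$$R(\hat f,f)=\mathbb E\,|\hat f(X_0)-f(X_0)|^2,\qquad X_0\sim T,$$

averaged also over the labelled sample. It equals the excess Brier score over the optimal tagger for the *unmasked* jet. For $\pm1$ labels, the excess misclassification rate is at most $\sqrt R$.

We compare Eq. (2) with arbitrary *learners*. A learner is any possibly randomized rule that maps the labelled sample to a predictor. It may know $P$, $S$, $T$ and the masking rule exactly. This includes every self-supervised objective and architecture, with a fixed or fine-tuned backbone.

## IV. Data Models

The main theorems hold for all distributions. The following idealized models serve only to give explicit rates and comparisons.

**Independent emission.** A hard configuration $\Theta$ takes $K$ values with probabilities $p_\theta$. Given $\Theta=\theta$, the jet has law $P_\theta$. We allow either of two versions, with mask fraction $\mu>0$:

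- The jet has a fixed number of i.i.d. particles, and a uniformly random subset containing at least a fraction $\mu$ of them is masked.
- The jet is a finite Poisson process, and each particle is deleted independently with rational probability $\mu$.

The next two models are instances of the first version, with $N$ particles of which $k=(1-\mu)N\ge1$ remain visible.

**Two prongs.** Four cells $1,2,3,4$ lie in order around a square. The configuration is uniform over the narrow pairs $\{1,2\},\{3,4\}$, which have $Y=+1$, and the wide pairs $\{1,3\},\{2,4\}$, which have $Y=-1$. Each particle falls in either cell of the pair with equal probability. The label is determined once both cells are seen. Hence $\mathbb Ef^2=1-2^{1-N}$ and $D(f)\le2^{1-k}$.

**Hidden code.** There are $V$ tokens $(j,\pm)$, with $1\le j\le V/2$, and fixed signs $\sigma_j$. The label is uniform on $\pm1$. Each particle is $(j,Y\sigma_j)$ with $j$ uniform. Here $K=2$, $f=Y$ and $D(f)=0$.

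## V. Results

### A. Fine-Tuning for Jet Classification

**Theorem 1.** *For all $P,S,T$, masking rules, $n$ and $\beta$, a model with excess loss $\delta$ satisfies, for every task $f$,*

$$\sqrt{R(\hat f,f)}\;\le\;\sqrt{J+\beta D(f)}+\sqrt{(n+1)\,\delta}.\tag{3}$$

The feature dimension and the number of classes do not appear. The factor of order $n$ multiplying $\delta$ is necessary (Appendix C). Appendix A shows that $O(n)$ features suffice for scalar labels, and Appendix E treats finite unlabelled samples.

One backbone can serve a range of budgets by carrying an output block for each dyadic pair $(n',\beta')$. For $\beta>0$, choose $n/2<n'\le n$ and $2\beta\le\beta'<4\beta$. Since $I+n'\Sigma_S\succeq\frac12(I+n\Sigma_S)$, the bound for that block at its optimum is at most $2J+4\beta D(f)$.

### B. Optimality Among All Training Strategies

**Theorem 2.** *Fix any $P,S,T$, masking rule and $n$.*

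*(a) For every $\beta$, every pair $(\phi,h)$ and every learner $\tilde f$, there is a task with $\pm1$ labels such that*

$$e\,R(\tilde f,f)\;\ge\;-\mathcal L(\phi,h)+\beta D(f).\tag{4}$$

*Consequently, no learner satisfies $R\le c\,[J+\beta D(f)]$ on all tasks with $c<1/e$.*

*(b) For $\tau>0$, let $R^*(\tau)$ be the minimax risk, over all learners, on the tasks with $D(f)\le\tau$. There is a $\beta$, determined without labels, for which*

$$R^*(\tau)\le J+\beta\tau\le12\,R^*(\tau).\tag{5}$$

Thus, in the worst case at a given masking cost, neither a different objective nor full fine-tuning gains more than a constant factor over Eq. (2). Another learner may still do better on an individual task.

Equation (4) does not require convergence. The population loss of any trained model certifies a lower bound for all learners.

### C. New Classes and New Data Sets

Theorem 1 holds for all tasks simultaneously, so classes can be defined after pre-training. Both theorems also allow arbitrary $S$ and $T$, for example labelled simulation and real test data. They require unlabelled jets from both domains and a common $f$. For independent emission, the bound is explicit.

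**Proposition 3.** *Let $P=\sum_\theta p_\theta P_\theta$ be an independent-emission model. Let $S=\sum_\theta s_\theta P_\theta$ and $T=\sum_\theta t_\theta P_\theta$, with $t_\theta\le\omega p_\theta$. For $\beta=\omega/\mu$,*

$$J\le\sum_\theta\frac{t_\theta}{1+ns_\theta}.\tag{6}$$

*If instead $P=S=T$ is within total variation distance $\gamma$ of such a model, then for $\beta=1/\mu$,*

$$J\le\frac K{n+K}+\frac{8\gamma}\mu.\tag{7}$$

The number of labels needed is therefore set by the number of hard configurations, however complex the radiation within each one. The configurations need not be known, separated or identifiable.

### D. Comparison of Pre-Training Objectives

Existing strategies do not share this guarantee. In this subsection $P=S=T$, and linear heads may include an intercept.

**Proposition 4.**

*(a) From scratch. Any rule that sees only the labelled sample has $R\ge1-2nN^2/V$ on some hidden-code model.*

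*(b) Fixed targets [1, 2]. In the two-prong model, every MPM loss with fixed targets and an unrestricted prediction head has an optimal backbone for which every linear head on the averaged particle features has $R\ge1-2^{1-N}$.*

*(c) Spectral features [15, 16]. For every $d$ and $0<\gamma<1$, there is a distribution within $\gamma$ of the two-prong model with the following property. For every minimizer of $D(\phi)$ subject to $\mathbb E\phi\phi^\top=I_d$, every head has $R\ge(1-\gamma)(1-2^{1-N})$.*

*(d) Isotropic features [6–8]. Let the features have a rotation-invariant law on $\mathbb R^d$ with finite, nonzero variance, and let $Y=\pm1$ be balanced. For any rule that fits a linear head from features and labels, some rotation of the features gives $R\ge(1-2n\ln2/d)\,\mathbb Ef^2$.*

Part (b) shows that the loss does not force transfer. It does not assert that gradient descent finds the bad backbone. A related observation on collapse appears in Ref. [11].

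Part (d) concerns the layer on which isotropy is imposed. Rotating that layer leaves the LeJEPA loss unchanged. To apply (d) to the hidden code, give each particle an independent continuous feature, so that isotropic features exist.

Table I compares these bounds with ours. In every row the ratio of the two risks can be made arbitrarily large.

| Strategy | Model | Its risk is at least | Risk with Eq. (1) is at most |
|---|---|---|---|
| From scratch | hidden code | $1-2nN^2/V$ | $\frac2{n+2}$ |
| Fixed-target MPM | two prongs | $1-2^{1-N}$ | $\frac4{n+4}+\frac{2^{1-k}}\mu$ |
| Spectral | perturbed two prongs | $(1-\gamma)(1-2^{1-N})$ | $\frac4{n+4}+\frac{2^{1-k}+12\gamma}\mu$ |
| Isotropic | hidden code | $1-2n\ln2/d$ | $\frac2{n+2}$ |

*Table I. Proved risk bounds, with the quantifiers of Proposition 4. The last column uses $\beta=1/\mu$ and $\delta\to0$.*

### E. Weakly Supervised Classification

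In classification without labels [22], $Y=\pm1$ records which of two samples a jet came from. Suppose background jets enter either sample with equal probability, while signal jets enter only the sample $Y=+1$. Let $Z\in\{0,1\}$ indicate signal, let $q=\mathbb EZ$, and let $P=S=T$ be the pooled law. Then $f(x)=\Pr(Z=1\mid x)$, so Eq. (2) estimates the true signal probability.

Put $r=\mathbb E(\hat f-Z)^2=R+\mathbb Ef(1-f)$. By Markov's inequality, a cut at $\hat f>1/2$ errs with probability at most $4r$. Its mean signal and background efficiencies therefore satisfy

$$\epsilon_{\rm sig}\ge1-\frac{4r}q,\qquad \epsilon_{\rm bkg}\le\frac{4r}{1-q}.$$

Let $b=\mathbb E\operatorname{Var}(Z\mid U)=\mathbb Ef(1-f)+D(f)$ be the best Brier score on masked jets. For independent emission with $\beta=1/\mu$ and $\delta\to0$, Eqs. (3) and (7) give $r\le K/n+b/\mu$. Suppose the signal remains recognizable after masking, meaning $b\ll\mu q$. Then $nq\gg K$ signal jets suffice, whatever the number of background jets.

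## VI. Conclusions

We have given a masked particle modeling objective whose excess loss controls the few-label risk of a frozen backbone on every task. The bound is optimal among all learners up to a factor $e$, for each jet distribution separately. Fixed-target, spectral and isotropic objectives can each miss it by an unbounded factor.

The optimality concerns squared risk, in the worst case at a given masking cost. We have not shown that gradient descent reaches a small excess loss. The sizes of $J$ and $D(f)$ for realistic jets, and the performance of Eq. (1) on standard benchmarks, remain to be measured.

## Appendix A: Proof of Theorem 1

For a map $g$ into a Euclidean unit ball and a scalar function $a\in L^2(S)$, define

$$M_ga=\sqrt n\,\mathbb E_S[a\,g],\qquad F_g(x,a)=|g(x)-M_ga|^2+\|a\|^2 .$$

Then $\|M_g\|^2\le n$ and $M_gM_g^*=n\,\mathbb E_S[gg^\top]$. The quadratic $F_g(x,\cdot)$ is minimized at $M_g^*(I+M_gM_g^*)^{-1}g(x)$, where it equals $g(x)^\top(I+M_gM_g^*)^{-1}g(x)$. Hence

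$$B(g)=\mathbb E_T\min_aF_g(X,a).\tag{A1}$$

For $g=\phi$, the minimizer is $a_x(x')=\sqrt n\,\phi(x')^\top(I+n\Sigma_S)^{-1}\phi(x)$, and for all $v$,

$$F_\phi(x,a_x+v)\ge F_\phi(x,a_x)+\|v\|^2.\tag{A2}$$

**Risk of the head.** Equation (2) reads $\hat f(x)=n^{-1/2}\sum_ia_x(X_i)Y_i$. Its mean is $M_fa_x$. Its total variance is at most $\|a_x\|^2$, because $|Y_i|\le1$. Therefore

$$R(\hat f,f)\le\bar F:=\mathbb E_TF_f(X,a_X).$$

**Appending the task to the target.** For $0<t<1$, let $\psi=(\sqrt{1-t}\,\phi,\sqrt t\,f)$. This map takes values in the unit ball, and

$$F_\psi=(1-t)F_\phi+tF_f,\qquad D(\psi)=(1-t)D(\phi)+tD(f).\tag{A3}$$

Since $\sqrt{F_f(x,a)}$ is the norm of the pair $(f(x)-M_fa,\,a)$,

$$\sqrt{F_f(x,a_x)}\le\sqrt{F_f(x,a_x+v)}+\sqrt{n+1}\,\|v\|.$$

Set $s=t/(1-t)$. The Cauchy–Schwarz inequality gives

$$F_f(x,a_x)\le\frac{1+(n+1)s}t\Big[tF_f(x,a_x+v)+(1-t)\|v\|^2\Big].$$

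Combine this with (A2) and (A3), minimize over $v$, and average over $x\sim T$. By (A1),

$$B(\psi)\ge(1-t)B(\phi)+\frac{t\bar F}{1+(n+1)s}.$$

**Using near-optimality.** We have $B(\psi)-\beta D(\psi)\le J$ and $B(\phi)-\beta D(\phi)\ge J-\delta$. Thus

$$J\ge(1-t)(J-\delta)+t\left[\frac{\bar F}{1+(n+1)s}-\beta D(f)\right],$$

which rearranges to

$$\bar F\le\big(1+(n+1)s\big)\big(J+\beta D(f)+\delta/s\big).$$

The infimum over $s>0$ is the square of the right side of Eq. (3). ∎

**Number of features.** The proof compares $\phi$ only with the maps $\psi$. For scalar tasks, Eq. (3) therefore holds whenever appending one coordinate cannot raise $B-\beta D$ by more than $\delta$.

Fix $\varepsilon>0$. Start with no coordinates, and append one whenever this gains more than $\varepsilon J/(n+1)$. The total gain is at most $J$, so the process stops with $d\le(n+1)/\varepsilon$. At that point $R\le(1+\sqrt\varepsilon)^2[J+\beta D(f)]$ for every scalar task.

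## Appendix B: Proof of Theorem 2

Fix $\phi$. For $w\in\mathbb R^d$, consider the task

$$f_w(x)=\sin\big(w\cdot\phi(x)\big),\qquad p_w(y\mid x)=\tfrac12\big(1+yf_w(x)\big),\quad y=\pm1 .$$

Let $h^*(U)=\mathbb E[\phi(X)\mid U]$ and $A=\mathbb E[(\phi-h^*)(\phi-h^*)^\top]$, so that $\operatorname{tr}A=D(\phi)$. The sine is 1-Lipschitz, so predicting $f_w$ by $\sin(w\cdot h^*)$ shows that

$$D(f_w)\le w^\top Aw.\tag{B1}$$

**A bound on the average risk.** Draw $w$ from either of the two densities $\rho$ used below. Each is continuously differentiable and has Fisher information matrix $\kappa I$ for some $\kappa$. We may clip $\tilde f$ to $[-1,1]$ and condition on its internal randomness. Define the score

$$\Lambda=\nabla_w\log\Big[\rho(w)\prod_ip_w(Y_i\mid X_i)\Big].$$

Where the bracket vanishes its gradient also vanishes, and we set $\Lambda=0$. Integration by parts in $w$ gives, for each $x$,

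$$\mathbb E\big[(\tilde f(x)-f_w(x))\Lambda\big]=c(x)\,\phi(x),\qquad c(x)=\mathbb E_w\cos\big(w\cdot\phi(x)\big).\tag{B2}$$

Given $w$ and the jets, the label scores are independent and centred. Write $\vartheta=w\cdot\phi(X_i)$. The second moment of the $i$th score is $\phi(X_i)\phi(X_i)^\top$ multiplied by

$$\sum_{y=\pm1}\frac{\cos^2\vartheta}{2(1+y\sin\vartheta)}=1,$$

or by zero if $\cos\vartheta=0$. Hence $\mathbb E\Lambda\Lambda^\top\preceq H:=\kappa I+n\Sigma_S$.

Take the inner product of (B2) with $H^{-1}\phi(x)$ and apply Cauchy–Schwarz. After averaging over $x\sim T$,

$$\mathbb E_wR(\tilde f,f_w)\ge\mathbb E_T\big[c(X)^2\,\phi(X)^\top H^{-1}\phi(X)\big].\tag{B3}$$

**Part (a).** Take $w\sim\mathcal N(0,I)$. Then $\kappa=1$ and $c(x)^2=e^{-|\phi(x)|^2}\ge1/e$. By (B1) and (B3),

$$\mathbb E_w\big[eR(\tilde f,f_w)-\beta D(f_w)\big]\ge B(\phi)-\beta D(\phi)\ge-\mathcal L(\phi,h).$$

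Some $w$ attains at least the average, which proves Eq. (4).

A guarantee with a constant $c<1/e$ would then give $(1-ec)J\le\delta$ for every model. This is impossible, since $J>0$ and $\delta$ can be arbitrarily small.

**Part (b).** Let $B^*(\tau)=\sup\{B(\phi):D(\phi)\le\tau\}$. This function is nondecreasing, and it is concave by (A1) and (A3). Choose $\beta\ge0$ to be a supergradient at $\tau$. Then $B(\phi)\le B^*(\tau)+\beta(D(\phi)-\tau)$ for all $\phi$. Together with Theorem 1 as $\delta\to0$, this gives

$$R^*(\tau)\le J+\beta\tau\le B^*(\tau).$$

For the converse, take any $\phi$ with $D(\phi)\le\tau$. Rotate it so that $A$ is diagonal, which changes neither $B$ nor $D$. Draw the $w_j$ independently with density $\cos^2(\pi w_j/2)$ on $[-1,1]$. By (B1), every resulting task has $D(f_w)\le\tau$.

This density has $\kappa=\pi^2$ and variance $\frac13-\frac2{\pi^2}<0.14$. From $\cos z\ge1-z^2/2$ we get $c(x)\ge0.93$. Also $H\preceq\pi^2(I+n\Sigma_S)$. Equation (B3) now yields

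$$R^*(\tau)\ge\frac{0.93^2}{\pi^2}B(\phi)\ge\frac{B(\phi)}{12}.$$

Taking the supremum over $\phi$ completes the proof. ∎

## Appendix C: Proof of Proposition 3

Let $\bar\phi_\theta$ and $v_\theta$ be the mean and total variance of $\phi$ under $P_\theta$.

**Bounding $B$.** In (A1), use for a test jet from component $\theta$ the weight

$$a=\frac\lambda{\sqrt n}\frac{dP_\theta}{dS},\qquad\lambda=\frac{ns_\theta}{1+ns_\theta},$$

with $a=0$ if $s_\theta=0$. Then $M_\phi a=\lambda\bar\phi_\theta$. For $s_\theta>0$ we have $dP_\theta/dS\le1/s_\theta$, so $\|a\|^2\le\lambda^2/(ns_\theta)$. The mean of $F_\phi$ under $P_\theta$ is

$$v_\theta+(1-\lambda)^2|\bar\phi_\theta|^2+\|a\|^2\le v_\theta+\frac1{1+ns_\theta}.$$

Thus, for any mixture,

$$B(\phi)\le\sum_\theta t_\theta v_\theta+\sum_\theta\frac{t_\theta}{1+ns_\theta}.\tag{C1}$$

**Bounding $D$.** Given $\Theta$, the jet is a function of independent pieces, each hidden with probability at least $\mu$. In the first version of the model, the pieces are the particles. In the Poisson version with $\mu=j/L$, write the jet as the union of $L$ i.i.d. Poisson processes and hide $j$ of them at random.

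The Hoeffding decomposition [23] writes $\phi-\bar\phi_\theta$ as a sum of orthogonal terms $\phi_C$, indexed by nonempty sets $C$ of pieces. Conditional expectation on the visible pieces keeps exactly the terms for which all of $C$ is visible. Each term is therefore lost with probability at least $\mu$. Revealing $\Theta$ and the visible pieces can only reduce the prediction error, so

$$D(\phi)\ge\mu\sum_\theta p_\theta v_\theta\ge\frac\mu\omega\sum_\theta t_\theta v_\theta.\tag{C2}$$

Equations (C1) and (C2) prove Eq. (6).

**Perturbed models.** Let $P'$ be the nearby independent-emission law. Attach $\Theta$ to $X\sim P$ using its conditional law under $P'$. The two joint laws of $(X,\Theta,U)$ are then within $\gamma$ in total variation.

Both $\mathbb E\operatorname{Var}(\phi\mid\Theta)$ and $D(\phi)$ are minima of expectations of functions with values in $[0,4]$. Each therefore changes by at most $4\gamma$. Applying (C2) under $P'$ gives, under $P$,

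$$\mathbb E\operatorname{Var}(\phi\mid\Theta)\le\frac{D(\phi)+8\gamma}\mu.$$

Now apply (C1) under $P$. By concavity, its last sum is at most $K/(n+K)$. This proves Eq. (7). ∎

In the hidden-code model with $\beta=1/\mu$, the constant feature has $\delta\le\frac2{n+2}-\frac1{n+1}<\frac1{n+1}$ and risk at least $1$. Hence the factor $n+1$ in Eq. (3) cannot be replaced by $o(n)$.

## Appendix D: Proof of Proposition 4

**(a)** Draw the signs $\sigma_j$ uniformly. With probability at least $1-2nN^2/V$, the test jet shares no index $j$ with a labelled jet. On that event, flip the test label together with all signs whose indices occur in the test jet. This preserves both the probability and everything the rule sees. The test label is therefore conditionally uniform, and the conditional squared error is at least $1$. Some choice of signs attains at least the average risk.

**(b)** Let the backbone embed each particle and the mask symbol separately and injectively. It loses no information, so any other backbone can be absorbed into the prediction head. It is therefore optimal, with or without ordering in the head.

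Let $z$ be the averaged embedding of a jet. In both classes a particle is uniform over the four cells, so $\mathbb E[fz]=\mathbb E[Yz]=0$. Also $\mathbb Ef=0$. Hence $\mathbb E(f-w_0-w\cdot z)^2\ge\mathbb Ef^2$ for all $w_0$ and $w$.

**(c)** Mix the two-prong law, with weight $1-\gamma$, with a law that gives positive probability to

- every $N$-particle jet on the four cells, and
- $d$ further jets, each made of $N$ copies of its own new token.

Extend $f$ by zero to the new jets. The indicators of the $d$ further jets are orthogonal and have zero masking cost. Every minimizer therefore has $D(\phi)=0$.

Two four-cell jets that differ in one particle share a masked version, so $\phi$ agrees on them. It follows that $\phi$ is constant on all four-cell jets. Any head is then constant there too, and has risk at least $(1-\gamma)(1-2^{1-N})$.

The entry in Table I follows from Eq. (7) and $D(f)\le2^{1-k}+4\gamma$.

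**(d)** Scale the features $z$ so that $\mathbb Ezz^\top=I$, and let $m=\mathbb E[fz]$. Bessel's inequality gives $|m|^2\le\mathbb Ef^2$. Let $Q$ be a uniformly random orthogonal matrix, and let $\mathcal D=(Qz_i,Y_i)_{i\le n}$. By rotation invariance, the rotated features are independent of $Q$. The labels add at most $n$ bits, so $I(Q;\mathcal D)\le n\ln2$.

The vector $Qm$ is uniform on a sphere, so $\mathbb Ee^{u\cdot Qm}\le e^{|u|^2|m|^2/2d}$ for all $u$. By the Donsker–Varadhan inequality, the relative entropy of the posterior of $Q$ to its prior is at least

$$u\cdot\mathbb E[Qm\mid\mathcal D]-\frac{|u|^2|m|^2}{2d}.$$

Optimizing over $u$ and averaging gives

$$\mathbb E\big|\mathbb E[Qm\mid\mathcal D]\big|^2\le\frac{2|m|^2n\ln2}d.$$

A head $w_0+w\cdot Qz$ has risk $\mathbb Ef^2+w_0^2+|w|^2-2w\cdot Qm$. Given $\mathcal D$, the mean of this risk is at least $\mathbb Ef^2-|\mathbb E[Qm\mid\mathcal D]|^2$. The claim holds on average over $Q$, and hence for some $Q$. ∎

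## Appendix E: Finite Pre-Training Samples

Let $(g_j,h_j)$, for $j=1,\dots,G$, be pairs of networks with values in $[-1,1]$. For example, these may be all networks of one architecture with finite-precision weights. Write $e_j=\mathbb E(g_j(X)-h_j(U))^2$. For a probability vector $p$, set $\phi=(\sqrt{p_j}\,g_j)_j$ and $h=(\sqrt{p_j}\,h_j)_j$.

Take $M$ unlabelled jets from each of $P$, $S$ and $T$, independently of the labelled sample. Minimize the empirical version of Eq. (1) over $p$ to within $\delta$, and use the empirical matrix $\hat\Sigma_S$ in Eq. (2).

**Proposition 5.** *Let $\eta=\sqrt{2\ln(6G^2/\alpha)/M}$. With probability at least $1-\alpha$, every task $f=g_j$ satisfies*

$$\sqrt R\le\sqrt{J+\beta e_j+(7n+4\beta)\eta}+\sqrt{(n+1)\delta}+n\eta .$$

*Proof.* Hats denote empirical quantities. By Hoeffding's inequality and a union bound, with the stated probability all moments $\mathbb E[g_ig_l]$ under $S$ and $T$ are estimated to within $\eta$, and all $e_i$ to within $2\eta$. For every $p$, the errors $\Delta_S=\hat\Sigma_S-\Sigma_S$ and $\Delta_T=\hat\Sigma_T-\Sigma_T$ then have Frobenius norm and absolute trace at most $\eta$.

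Put $H=I+n\Sigma_S$. Since $\operatorname{tr}\hat\Sigma_S\le1$ and $x^2/(1+x)^2\le x/4$, we have $\|I-\hat H^{-1}\|_F\le\sqrt n/2$. Thus

$$\hat B-B=\operatorname{tr}[\Delta_T\hat H^{-1}]-n\operatorname{tr}[\Sigma_T\hat H^{-1}\Delta_SH^{-1}]\le\Big(1+\frac{\sqrt n}2+n\Big)\eta\le3n\eta.$$

The empirical optimal value is therefore at most $J+(3n+2\beta)\eta$.

Both $F_\phi$ and the prediction error are linear in $p$. The argument of Appendix A thus applies to the empirical laws, with a competitor that moves weight $t$ onto index $j$. It gives

$$\sqrt{\hat F}\le\sqrt{J+\beta e_j+(3n+4\beta)\eta}+\sqrt{(n+1)\delta},\tag{E1}$$

where

$$\hat F=\hat{\mathbb E}_T(f-\hat w\cdot\phi)^2+\operatorname{tr}[\hat\Sigma_TW],\qquad\hat w=n\hat H^{-1}\hat{\mathbb E}_S[\phi f],\qquad W=n\hat H^{-1}\hat\Sigma_S\hat H^{-1}.$$

The same scalar inequality shows that $|\hat w|$ and $\|W\|_F$ are at most $\sqrt n/2$.

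The fitted head has mean $w\cdot\phi$, with $w=n\hat H^{-1}\mathbb E_S[\phi f]$ and $|w-\hat w|\le n\eta$. Its variance, averaged over $T$, is at most

$$n\operatorname{tr}[\Sigma_T\hat H^{-1}\Sigma_S\hat H^{-1}]\le\operatorname{tr}[\hat\Sigma_TW]+\Big(n+\frac{\sqrt n}2\Big)\eta.$$

Finally, $\mathbb E_T(f-\hat w\cdot\phi)^2$ exceeds its empirical value by at most $(1+\sqrt n/2)^2\eta$. Hence $\sqrt R\le\sqrt{\hat F+4n\eta}+n\eta$. Inserting (E1) proves the claim. ∎
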